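\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xirr}{X^{\mathrm{irr}}(M_\varphi)}
\newcommand{\Xf}{X_\varphi(S)}
\newcommand{\ph}{\overline{\varphi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Euler characteristic and genus of character varieties of once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, for every hyperbolic once-punctured torus bundle, the order of magnitude of the Euler characteristic of the curve of irreducible $\SL(2,\C)$--characters. Up to absolute constants, it is minus the product of the hyperbolic volume and the order of the torsion in first homology. We give an exact formula in terms of the monodromy and the total Milnor number, and find the branch points at infinity of the restriction to the fibre. This extends a theorem of Tillmann and Yao. We also compute the Milnor number for almost all monodromies with a given number $n\ge4$ of syllables.
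\end{abstract}

\section{Introduction}

This paper extends the main result of Tillmann and Yao~\cite{TY} on the $\SL(2,\C)$--character variety of a hyperbolic once-punctured torus bundle $M_\varphi$ with fibre $S$ and monodromy $\varphi$. Write $\Xirr$ for the union of the Zariski components that contain an irreducible character, and $\Xf$ for the fixed point set of the automorphism $\ph$ of $X(S)=\C^3$ induced by $\varphi$. Let $\varphi_*$ be the action on $H_1(S)$, and let $\zeta\in\{1,2,4\}$ be the number of elements of $H_1(S;\Z_2)$ that it fixes.

Building on Boyer, Luft and Zhang~\cite{BLZ}, Tillmann and Yao~\cite[Theorem 1]{TY} show that restriction $r\colon\Xirr\to\Xf$ is a two-fold branched covering of curves, ramified at the binary dihedral characters, and that
\begin{equation}\label{eq:TY}
\chi(\Xirr)=2\chi(\Xf)-\tfrac12\big(|2+\tr\varphi_*|-\zeta\big).
\end{equation}
This leaves open the topology of $\Xf$ and the branching at ideal points. Genera have been computed for a few one-parameter families and short words~\cite{BP,TY}, and Petersen and Reid~\cite{PR} give upper bounds in families of Dehn fillings.

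After conjugation, and with the Dehn twists $A,B$ of \cite{TY}, we have
\[
\varphi_*=\pm A^{a_1}B^{-a_2}\cdots A^{a_{n-1}}B^{-a_n}
=\pm\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix},
\]
where $n\ge2$ is even and $a=(a_1,\dots,a_n)$ consists of positive integers. View $\tau=|\tr\varphi_*|$ as a polynomial in $a$, put $\tau_i=\partial\tau/\partial a_i$, and define
\[
L=\frac n2(\tau+\zeta)+\sum_{i=1}^n(a_i-2)\Big(\Big\lfloor\frac{\tau_i}2\Big\rfloor+1\Big).
\]
A \textbf{type} is a subset $I\subset\Z/n$ without two consecutive elements. Its length and weight are
\[
k(I)=n+\sum_{i\in I}(a_i-2),\qquad W(I)=\prod_{i\notin I}\big(a_i-1+1_I(i-1)+1_I(i+1)\big).
\]
Let $\mu\ge0$ be the sum of the Milnor numbers of the singular points of $\Xf$.

\begin{theorem}\label{thm:formula}
For every hyperbolic once-punctured torus bundle, the fixed point scheme of $\ph$ is a reduced and connected curve, and
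\begin{align*}
\chi(\Xf)&=\tau-1-L+\mu,\\
\chi(\Xirr)&=2(\tau-1-L+\mu)-\tfrac12\big(|2+\tr\varphi_*|-\zeta\big).
\end{align*}
The curve $\Xf$ has $(\tau+\zeta)/2$ ideal points. Each has a type, and exactly $\lceil W(I)/2\rceil$ have type $I$. An ideal point of type $I$ is a branch point of $r$ if and only if $k(I)$ is odd.
\end{theorem}

The formula alone gives no lower bound for the genus, since $\mu$ might cancel the other terms. Our main result rules this out. Let $g$ be the sum of the geometric genera of the Zariski components of $\Xf$.

\begin{theorem}\label{thm:growth}
There is an absolute constant $c>0$ such that every hyperbolic once-punctured torus bundle satisfies
\[
(cn-1)\,\tau\le g\le\tfrac12n\tau\qquad\text{and}\qquad c\,n\tau\le5-\chi(\Xirr)\le4n\tau.
\]
\end{theorem}

The volume of $M_\varphi$ lies between $n$ times the volumes of the regular ideal tetrahedron and octahedron~\cite[Appendix B]{GF}, and the torsion subgroup of $H_1(M_\varphi)$ has order $|2-\tr\varphi_*|$. So, with absolute implied constants,
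\[
5-\chi(\Xirr)\ \asymp\ \operatorname{vol}(M_\varphi)\cdot|\operatorname{Tor}H_1(M_\varphi)|.
\]

We say that a statement holds for \textbf{almost all} $a$ if it fails for $o(N^n)$ elements of $\{1,\dots,N\}^n$ as $N\to\infty$. Put $d_1=\gcd(a_1,a_3,\dots,a_{n-1})$ and $d_2=\gcd(a_2,a_4,\dots,a_n)$.

\begin{theorem}\label{thm:generic}
Fix an even $n\ge4$. For almost all $a$, the singular points of $\Xf$ lie on the straight lines described in Section~\ref{sec:lines}, and $\mu$ is given by formula \eqref{eq:mu}. When $\tau$ is odd, this formula reads
\[
\mu=\tfrac14(n-1)(d_1-1)(d_2-1).
\]
\end{theorem}

\begin{corollary}
Fix an even $n\ge4$. For almost all $a$ with $\tau$ odd and $d_1=1$, the curve $\Xf$ is smooth and irreducible, and the canonical curve of $\PSL(2,\C)$--characters has genus $(2L-3\tau+5)/4$.
\end{corollary}

\begin{proof}
We have $\mu=0$, so the connected curve $\Xf$ is smooth and irreducible. Theorem~\ref{thm:formula} gives its genus. For odd $\tau$ it is birational to the curve of irreducible $\PSL(2,\C)$--characters by \cite[Corollary 3]{TY}.
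\end{proof}

The tuples in the corollary have positive density, and the genus is asymptotic to $(2n-3)\tau/4$ as $\min a_i\to\infty$. Hence the constant $\frac12$ in Theorem~\ref{thm:growth} is optimal. We do not determine $\mu$ for every monodromy, and we do not know whether $\mu=o(L)$ as $n\to\infty$. Section~\ref{sec:examples} shows that $\mu$ can be comparable to $L$ when $n=2$.

Theorem~\ref{thm:formula} is proved in Section~\ref{sec:fixed}. We construct ideal points from the edge paths of Floyd and Hatcher~\cite{FH}, and a count of reducible characters shows that there are no others. Such constructions go back to Ohtsuki~\cite{Oh} for two-bridge knots and to Segerman~\cite{Se} for our bundles. Iwasaki and Uehara~\cite{IU} count periodic points on closely related cubic surfaces. Connectedness is deduced from a sum of inverse torsions of the kind considered by Gang, Kim and Yoon~\cite{GKY}.

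Theorem~\ref{thm:growth} is proved in Section~\ref{sec:genus} with a symmetric differential that vanishes to high order at many ideal points. The method follows Vojta~\cite{Vo}, and the proof that the differential is non-zero adapts an idea of Kolchin~\cite{Ko}. The closest result we know is due to Ji and Xie~\cite{JX}. They use equidistribution to show that the genus of dynatomic curves in a family of rational maps grows superlinearly in their degree.

Theorem~\ref{thm:generic} is proved in Section~\ref{sec:singular}. As in work of March\'e and Maurin~\cite{MM} on Dehn fillings, singular points are excluded by a height bound and Northcott's theorem. Smoothness and connectedness were used to compute genera for double twist knots in \cite{MPL}.

\section{Preliminaries}

This section fixes notation for edge paths and traces, and recalls two results on curve singularities.

\subsection{Edge paths}\label{sec:paths}

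Extend $(a_i)$ periodically. The \textbf{pivots} are the vectors in $H_1(S)=\Z^2$ defined by $p_0=(0,1)$, $p_1=(1,0)$ and $p_{i+1}=a_ip_i+p_{i-1}$. If $\Psi=\pm\varphi_*$ is the matrix of trace $\tau$, then $\Psi p_i=p_{i+n}$. The Farey triangles $(p_i,\ p_{i-1}+jp_i,\ p_{i-1}+(j+1)p_i)$ with $0\le j<a_i$ form the invariant \textbf{Farey strip}.

An \textbf{edge path} is a sequence $v_j\in\Z^2$ with $\det(v_j,v_{j+1})=1$. It satisfies $v_{j-1}+v_{j+1}=m_jv_j$ for integers $m_j$. Given a type $I$, start with the sequence of pivots, replace each $p_i$ with $i\in I$ by the vectors $p_{i-1}+jp_i$ for $0<j<a_i$, and adjust signs. The result is an invariant edge path $\gamma_I$ with $k(I)$ edges per period. We say that it \textbf{skips} the pivots in $I$. It has $|m_j|=2$ at the new vertices, and $|m_j|=a_i+1_I(i-1)+1_I(i+1)$ at a remaining pivot $p_i$. The path $\gamma_\emptyset$ has $m_i=(-1)^{i+1}a_i$.

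A \textbf{label} at $v_j$ is a number $2\cos(\pi h_j/|m_j|)$, where $h_j$ is an integer with $0<h_j<|m_j|$. So $\gamma_I$ has $W(I)$ invariant labellings. A \textbf{labelled segment} is the part of some $\gamma_I$ between two of its pivots, with labels at the interior vertices. A segment from $p_i$ to $p_{i'}$ has at least $(i'-i)/2$ edges.

The continuant $K(a_i,\dots,a_j)=|\det(p_{i-1},p_{j+1})|$ is the upper left entry of the product of the corresponding matrices $\left(\begin{smallmatrix}a_l&1\\1&0\end{smallmatrix}\right)$. We have $\tau_i=K(a_{i+1},\dots,a_{i+n-1})$. The product of the continuants of two complementary arcs of the cyclic sequence $a$ is at most $\tau$. Hence
\begin{equation}\label{eq:cont}
a_i\tau_i\le\tau\qquad\text{and}\qquad K(a_{i+1},\dots,a_{i+l})\le2^{-\lfloor(n-l)/2\rfloor}\tau\quad\text{for }l\le n.
\end{equation}

\begin{lemma}\label{lem:count}
\begin{enumerate}
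\item We have $\sum_IW(I)=\tau+1$ and $\sum_{I\ni i}W(I)=\tau_i+1$.
\item If $0<i'-i\le n$, there are $K(a_{i+1},\dots,a_{i'-1})$ labelled segments from $p_i$ to $p_{i'}$.
\item For each non-zero invariant $\omega\in H_1(S;\Z_2)$, the set $I_\omega=\{i: p_i\equiv\omega\}$ is a type of odd weight. These $\zeta-1$ types are distinct and pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the possible values of $(1_I(i-1),1_I(i))$ as $00,10,01$. The transfer matrix for the weights is
\[
V_i=\begin{pmatrix}a_i-1&0&a_i\\a_i&0&a_i+1\\0&1&0\end{pmatrix}.
\]
The basis $f_1=(1,0,1)$, $f_2=(-1,1,0)$, $f_3=(1,-1,1)$ satisfies $f_1V_i=a_if_1+f_2$, $f_2V_i=f_1$ and $f_3V_i=-f_3$. The three quantities in (1) and (2) are
\[
\tr(V_1\cdots V_n),\qquad(f_1-f_3)V_{i+1}\cdots V_{i+n-1}(0,0,1)^t,\qquad f_1V_{i+1}\cdots V_{i'-1}(1,1,0)^t,
\]
and evaluating them in this basis gives the stated values.

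Consecutive pivots are distinct modulo $2$. So $I_\omega$ is a type, and at most one $I_\omega$ is empty. If $i\notin I_\omega$, then $p_{i-1}$ and $p_{i+1}$ are each congruent to $\omega$ or $\omega+p_i$. Hence $a_i$ is odd if and only if exactly one of $i\pm1$ lies in $I_\omega$, and every factor of $W(I_\omega)$ is odd.
\end{proof}

\subsection{The character variety of the fibre}

In the usual trace coordinates on $X(S)$, the map $\ph$ has Jacobian determinant $1$ and preserves
\[
\kappa=x^2+y^2+z^2-xyz-4.
\]
The surface $\kappa=0$ consists of the reducible characters, and is the quotient of $\operatorname{Hom}(\Z^2,\C^*)$ by inversion. The critical points of $\kappa$ are the four central characters and the origin. The derivative of $\ph$ at the origin is a signed permutation matrix, and $\ph$ agrees with it on the coordinate axes~\cite[\S3.2]{TY}.

A primitive vector in $\Z^2$ determines a simple closed curve, and hence a trace function. Along an edge path, let $x_j$ be the trace of $v_j$ and write the traces of $v_{j+1}\pm v_j$ as $(x_jx_{j+1}\pm w_j)/2$. Each $P_j=(x_j,x_{j+1},w_j)$ is a coordinate system on $X(S)$. With $x_j=\lambda_j+\lambda_j^{-1}$ and $\delta_j=\lambda_j-\lambda_j^{-1}$, we have
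\begin{equation}\label{eq:w}
w_j^2=\delta_j^2\delta_{j+1}^2+4\kappa.
\end{equation}
The traces $t_l$ of $v_{j+1}+lv_j$ satisfy $t_{l+1}+t_{l-1}=x_jt_l$. Solving this recursion gives
\begin{equation}\label{eq:twist}
w_j\pm\delta_jx_{j+1}=\lambda_j^{\pm m_j}(-w_{j-1}\pm\delta_jx_{j-1}).
\end{equation}
Define polynomials $C_m,U_m$ in $\lambda+\lambda^{-1}$ by $\lambda^{\pm m}=C_m\pm(\lambda-\lambda^{-1})U_m$. Then \eqref{eq:twist} becomes
\begin{equation}\label{eq:F}
x_{j+1}=C_{m_j}(x_j)x_{j-1}-U_{m_j}(x_j)w_{j-1},\qquad
w_j=\delta_j^2U_{m_j}(x_j)x_{j-1}-C_{m_j}(x_j)w_{j-1}.
\end{equation}
We abbreviate this as $P_j=F_j(P_{j-1})$. For $\gamma_I$, the composition $F_{k(I)}\circ\dots\circ F_1$ is $\ph$ in the coordinates $P_0$. The roots of $U_m$ are simple and are the labels $2\cos(\pi h/|m|)$, at which $C_m=(-1)^h$.

Let $T$ be the second elementary symmetric function of the eigenvalues of $d\ph-1$. At a fixed point that is not critical for $\kappa$, let $\Pi$ be the derivative of $\ph$ along the level surface of $\kappa$. Then
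\[
T=\det(\Pi-1)=2-\tr\Pi.
\]
Up to convention, this is the adjoint torsion for the longitude~\cite{Po}.

\subsection{Milnor numbers}

The Milnor number of a reduced curve germ $(Z,p)$ with $b$ branches and delta invariant $\delta$ is $\mu_p=2\delta-b+1\ge b-1$. It is $0$ exactly at smooth points, $1$ at a node, and $2$ for the three coordinate axes.

Suppose $Z$ is defined by $f_1=f_2=0$ in $\C^3$, and $f_3$ has finite local degree $d_p$ on $Z$. The L\^e--Greuel formula~\cite{Gr} states that
\begin{equation}\label{eq:LG}
\dim\mathcal O_{Z,p}/(\operatorname{Jac}(f_1,f_2,f_3))=\mu_p+d_p-1.
\end{equation}
If $Z_s$ is a nearby fibre of a flat deformation of any reduced curve germ $(Z,p)$, taken in a small ball, then Buchweitz and Greuel~\cite[Theorem 4.2.2]{BG} show that
\begin{equation}\label{eq:BG}
\mu_p-\sum_{p'\in Z_s}\mu_{p'}=1-\chi(Z_s).
\end{equation}

\section{The fixed point set}\label{sec:fixed}

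We write $Z$ for the fixed point scheme of $\ph$ and study it as a branched cover of the $\kappa$--line.

\subsection{Reducible characters}\label{sec:red}

\begin{lemma}\label{lem:finite}
The map $\kappa\colon Z\to\C$ is finite, and its fibre over $0$ has length at most $\tau+\zeta$.
\end{lemma}

\begin{proof}
We use the valuative criterion. Take a point of $Z$ over a non-archimedean valued field with $|\kappa|\le1$. The traces of the vertices of the Farey strip take finitely many absolute values. Suppose their maximum $\varrho$ exceeds $1$, and call a vertex large if it attains $\varrho$.

Consider an interior edge with traces $x,y$ at its ends and $z,z'$ at the opposite vertices. Then $z+z'=xy$ and $zz'=x^2+y^2-4-\kappa$. If $|x|=\varrho$, the first equation gives $|y|\le1$, and the second then gives $|z|=|z'|=\varrho$. So no interior edge joins two large vertices. It follows that a large vertex lies on exactly one interior edge, and that both its neighbours along the boundary are large. Thus one boundary line consists of vertices on a single interior edge. But each boundary line contains a pivot $p_i$, which lies on $a_i+1\ge2$ interior edges. This contradiction proves finiteness.

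The fixed points on $\kappa=0$ are the images of the groups $G_\pm=\{\psi\in\operatorname{Hom}(\Z^2,\C^*):\psi\circ\Psi=\psi^{\pm1}\}$. They have orders $\tau\mp2$, and meet in the $\zeta$ central fixed characters. At each of the $\tau-\zeta$ other fixed points, $T=2\mp\tau\ne0$, so the fibre has length one there.

At a central fixed character, $d\ph$ is conjugate to $\operatorname{Sym}^2\Psi$. Hence $T=4-\tau^2$, and $Z$ lies in a smooth curve germ tangent to the fixed vector. This vector is not isotropic for the invariant non-degenerate Hessian of $\kappa$, since the eigenvalue $1$ is simple. So the fibre has length at most two there.
\end{proof}

\subsection{Ideal points}

Let $\Omega$ be the set of ideal points of $\Xf$, that is, the points at infinity on the smooth projective models of its components. The \textbf{symbol} of an ideal point at $i$ is the value in $\C\cup\{\infty\}$ of the trace of $p_i$.

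\begin{proposition}\label{pro:ideal}
The ideal points correspond bijectively to the paths $\gamma_I$ with an invariant labelling such that $\prod_j(-1)^{h_j+1}=1$ over a period. At such a point there is a local parameter $u$ with $\kappa=u^{-2}$. The traces of the vertices of $\gamma_I$ tend to their labels, the traces of the skipped pivots have simple poles, and $T$ has a pole of order $k(I)$.

There are $\lceil W(I)/2\rceil$ ideal points of type $I$, and $|\Omega|=(\tau+\zeta)/2$. Exactly $\lfloor\tau_i/2\rfloor+1$ of them skip $p_i$. The general fibre of $\kappa\colon Z\to\C$ is reduced, and $Z$ is a smooth curve along $\kappa=0$.
\end{proposition}

\begin{proof}
Given such a labelling, define periodic signs by $\epsilon_0=1$ and $\epsilon_j=(-1)^{h_j+1}\epsilon_{j-1}$. Consider the equations
\begin{equation}\label{eq:hensel}
U_{m_j}(x_j)=\frac{C_{m_j}(x_j)x_{j-1}-x_{j+1}}{w_{j-1}},\qquad\text{where}\quad
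w_j=\frac{2\epsilon_j}u\Big(1+\frac{u^2\delta_j^2\delta_{j+1}^2}4\Big)^{1/2},
\end{equation}
in the unknowns $x_j$, $j\in\Z/k(I)$. The right-hand sides are divisible by $u$. By Hensel's lemma there is a unique solution in $\C[[u]]$ whose constant terms are the labels. It satisfies the first equation in \eqref{eq:F}. The second holds up to sign because $F_j$ preserves $\kappa$, and the leading terms show that the sign is correct. This gives an ideal point, and $u$ is a local parameter because $w_0$ has a simple pole.

A skipped pivot has trace $(x_jx_{j+1}\pm w_j)/2$ for some $j$, which has a simple pole. So the symbols determine $I$ and the labelling, and these ideal points are distinct. Differentiating \eqref{eq:F} at constant $\kappa$ gives
\begin{equation}\label{eq:lin}
dx_{j+1}=(\pm1+O(u))\,dx_{j-1}+u^{-1}(c_j+O(u))\,dx_j
\end{equation}
with constants $c_j\ne0$. Hence $\tr\Pi$ has leading term $u^{-k(I)}\prod c_j$.

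The sum of $(-1)^{h+1}$ over $0<h<|m|$ is $1$ for even $m$ and $0$ for odd $m$. So $\lceil W(I)/2\rceil$ labellings satisfy the sign condition. By Lemma~\ref{lem:count} we have found at least $(\tau+\zeta)/2$ ideal points, each a double pole of $\kappa$. A general fibre therefore has at least $\tau+\zeta$ distinct points. By Lemma~\ref{lem:finite} and semicontinuity, its length is at most $\tau+\zeta$.

Thus equality holds throughout. There are no other ideal points, and the general fibre is reduced. Moreover $Z$ is flat over a neighbourhood of $0$, and hence smooth along $\kappa=0$ by the proof of Lemma~\ref{lem:finite}. Finally, the $I_\omega$ are the only types of odd weight. At most one of them contains $i$, so $\lceil(\tau_i+1)/2\rceil$ ideal points skip $p_i$.
\end{proof}

\subsection{The Euler characteristic}

\begin{proposition}\label{pro:euler}
The scheme $Z$ is a reduced curve, and $\chi(Z)=\tau-1-L+\mu$.
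\end{proposition}

\begin{proof}
Let $d_p$ be the local degree of $\kappa$ at $p\in Z$. We show that $Z$ is a reduced curve at $p$ and that
\begin{equation}\label{eq:local}
\dim\mathcal O_{Z,p}/(T)=\begin{cases}\mu_p+d_p-1&\text{if $p$ is not a critical point of $\kappa$ on $\C^3$,}\\ \mu_p+d_p-2&\text{otherwise.}\end{cases}
\end{equation}

Near a non-critical point, take coordinates $(s_1,s_2,\kappa)$. Then $Z$ is defined by the two functions $s_i\circ\ph-s_i$. It is finite over $\C$, so it is a complete intersection curve. It is generically reduced, and hence reduced. The Jacobian of these two functions and $\kappa$ is $T$, so \eqref{eq:local} follows from \eqref{eq:LG}.

At a central character, $Z$ is smooth, $d_p=2$ and $T\ne0$. The same holds at the origin if $d\ph$ is a non-trivial rotation there. Indeed, $Z$ then lies in a smooth curve germ tangent to the axis of rotation. The origin is not isolated, because $\ph$ preserves the orientation of each small real level sphere of $\kappa$ and so has a fixed point on it.

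Suppose now that $d\ph=1$ at the origin. Choose Morse coordinates $v$ with $\kappa+4=v\cdot v$, and let $\Phi_s$ be $\ph$ followed by a rotation through a small angle $s$. Then $(\Phi_s(v)-v)\cdot(\Phi_s(v)+v)=0$. The entries of the second factor form a regular sequence, so
\[
\Phi_s(v)-v=(\Phi_s(v)+v)\times h(s,v)
\]
for some holomorphic $h$. The fixed point scheme of the family is thus defined by the maximal minors of a $2\times3$ matrix, and it is finite over the $(s,\kappa)$--plane. By the Hilbert--Burch theorem it is Cohen--Macaulay of dimension two, hence flat over that plane. So $Z$ and the nearby curves $Z_s$ are reduced.

For $s\ne0$ the previous cases apply to every point of $Z_s$. Sum \eqref{eq:local} over $Z_s$, and use $\chi(Z_s)=d_0-\sum(d_p-1)$ and \eqref{eq:BG}, where $d_0$ and $\mu_0$ refer to $Z$. This gives
\[
\dim\mathcal O_{Z,0}/(T)=\sum_{p\in Z_s}\mu_p+d_0-\chi(Z_s)-1=\mu_0+d_0-2,
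\]
which completes the proof of \eqref{eq:local}.

By Proposition~\ref{pro:ideal}, the pole orders of $T$ add up to $n|\Omega|+\sum_i(a_i-2)(\lfloor\tau_i/2\rfloor+1)=L$. So $T$ has $L$ zeros on $Z$. Since $Z$ contains $\zeta+1$ critical points,
\[
L=\mu+\sum_p(d_p-1)-(\zeta+1)=\mu+(\tau+\zeta-\chi(Z))-(\zeta+1).\qedhere
\]
\end{proof}

\subsection{Connectedness}

\begin{proposition}\label{pro:connected}
The curve $Z$ is connected.
\end{proposition}

\begin{proof}
Suppose $Z'$ is a connected component that misses the origin. Consider the sum of $1/T$ over a general fibre of $\kappa\colon Z'\to\C$. It extends to an entire function of $\kappa$. Indeed, $T\ne0$ near the central characters. Near any other point, the local sum is the Grothendieck residue of $ds_1\wedge ds_2$ with respect to the functions $s_i\circ\ph-s_i$, and this depends holomorphically on $\kappa$. The sum tends to $0$ at infinity, so it vanishes identically.

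Let $Z'$ contain $N_0$ central characters and $N_\pm$ non-central characters coming from $G_\pm$. At $\kappa=0$ we obtain
\[
\frac{N_+}{2-\tau}+\frac{N_-}{2+\tau}+\frac{2N_0}{4-\tau^2}=0,
\qquad\text{that is,}\qquad
\frac{2N_++N_0}{\tau-2}=\frac{2N_-+N_0}{\tau+2}.
\]
Call the common value $\alpha$. It is the proportion of $G_+$, and of $G_-$, that maps into $Z'$. Both $Z'$ and its complement meet $\kappa=0$, so $0<\alpha<1$. Since $2\alpha=N_--N_+$, we have $N_--N_+=1$. Then the degree $N_++N_-+2N_0$ of $\kappa$ on $Z'$ is odd. This is impossible, since all poles of $\kappa$ are double.
\end{proof}

\subsection{The restriction map at ideal points}

\begin{proposition}\label{pro:branch}
An ideal point of type $I$ is a branch point of $r$ if and only if $k=k(I)$ is odd.
\end{proposition}

\begin{proof}
The field $\C((u))$ has trivial Brauer group, so the ideal point is the character of an absolutely irreducible $\rho\colon\pi_1(S)\to\SL(2,\C((u)))$. There is $G\in\GL(2,\C((u)))$ with $\rho\circ\varphi=G^{-1}\rho G$. The two extensions of $\rho$ to $\pi_1(M_\varphi)$ send the meridian to $\pm G/\sqrt{\det G}$. As the image of $\rho$ spans the matrix algebra, their traces generate $\C((u))(\sqrt{\det G})$. Hence $r$ is branched if and only if $\ord\det G$ is odd, that is, $G$ exchanges the two colours of vertices in the Bruhat--Tits tree.

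Choose a basis $g_0,g_1$ of $\pi_1(S)$ representing $v_0,v_1$, and put $g_{j+1}=g_j^{m_j}g_{j-1}^{-1}$. The eigenvalues of $\rho(g_j)$ are units that are distinct modulo $u$, so its fixed set is a line $\ell_j$. The eigenvalues of $\rho(g_j^{m_j})$ agree modulo $u$, so it fixes every vertex within distance one of $\ell_j$. The trace of $g_jg_{j+1}$ has a simple pole, so $\ell_j$ and $\ell_{j+1}$ are at distance one.

Let $e_j$ be the oriented edge from $\ell_j$ to $\ell_{j+1}$. The initial vertex of $e_{j-1}$ is fixed by $g_{j-1}$ and $g_j^{m_j}$, and so lies on $\ell_{j+1}$. Therefore $e_j$ is $e_{j-1}$ reversed.

By Nielsen's theorem, the pair $(g_k,g_{k+1})$ is conjugate in $\pi_1(S)$ to $(\varphi(g_0),\varphi(g_1))$ or to $(\varphi(g_0)^{-1},\varphi(g_1)^{-1})$. So $e_k=\rho(h)G^{-1}e_0$ for some $h$. Since $\rho(h)$ preserves colours, $G$ exchanges them exactly when $k$ is odd.
\end{proof}

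\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Combine Propositions~\ref{pro:ideal}--\ref{pro:branch} with \eqref{eq:TY}.
\end{proof}

\section{Genus bounds}\label{sec:genus}

Let $R$ be the total ramification of $\kappa$ on the normalisation of the affine curve $\Xf$. The aim of this section is to show that $R$ is at least a constant multiple of $n|\Omega|$ for large $n$. Proportions and means are taken over $\Omega$, and all constants are absolute. A function on $\Xf$ is identified at each ideal point with its Laurent series in $u$.

\subsection{Expansions along a segment}

Let $\mathcal R=\C[[u,uX,uY]]$ be the ring of series $\sum f_l(X,Y)u^l$ with $\deg f_l\le l$. When an ideal point contains a given labelled segment, we choose the sign of $u$ so that $\epsilon=1$ on its first edge.

\begin{lemma}\label{lem:segment}
Let $v_0,\dots,v_k$ be a labelled segment. There are $g_j\in\mathcal R$, $0<j<k$, such that $x_j=g_j(u,x_0,x_k)$ at every ideal point containing the segment. Moreover
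\[
\partial_Xg_j=u^j(c_j'+O(u)),\qquad\partial_Yg_j=u^{k-j}(c_j''+O(u))
\]
with non-zero constants $c_j',c_j''$.
\end{lemma}

\begin{proof}
Apply Hensel's lemma over $\mathcal R$ to the equations \eqref{eq:hensel} for $0<j<k$, with $x_0=X$ and $x_k=Y$. Uniqueness over $\C[[u]]$ gives the first claim. Since $\partial_Yx_0=0$, induction with \eqref{eq:lin} gives $\partial_Yx_{j+1}=u^{-1}(c_j+O(u))\partial_Yx_j$. Now use $\partial_Yx_k=1$. The argument for $X$ runs backwards along the segment.
\end{proof}

For $k\ge2$, the traces of the pivots skipped by the segment are then given by elements of $u^{-1}\mathcal R$. In the rest of the paper, $x_i$ denotes the trace of the pivot $p_i$.

\subsection{An auxiliary polynomial}

Put $s=1024\cdot1424^3$ and $q=\lfloor n/C_0\rfloor$, where the large constant $C_0$ is chosen in Lemma~\ref{lem:ode}. We take $n$ large, so that in particular $q\ge s$. By Proposition~\ref{pro:ideal} and \eqref{eq:cont},
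\begin{equation}\label{eq:mean}
\text{the mean of }a_i1_I(i)\text{ is at most }a_i\tau_i/|\Omega|\le2.
\end{equation}
No ideal point skips two consecutive pivots. So we can choose
\[
b\in\{-2q-2,-2q-1\},\qquad o\in\{0,1\},\qquad e\in\{2q+1,2q+2\}
\]
such that a proportion at least $\frac18$ skip none of $p_b,p_o,p_e$. The function
\[
H=10q+\sum_{b<i<e}a_i1_I(i)
\]
has mean at most $24q$. Call an ideal point \textbf{good} if it skips none of these three pivots and $H\le400q$. The good points have proportion at least $\frac18-\frac{24}{400}>\frac1{16}$.

Put $K_i=|\det(p_b,p_i)|$. Then $K_{b+1}=1$ and $K_{i+1}\le(a_i+1)K_i$ for $i>b$. The greedy algorithm writes each $0\le j<K_e$ as $\sum_{b<i<e}j_iK_i$ with $0\le j_i\le a_i$. Let $\mathcal F$ be the span of the functions
\begin{equation}\label{eq:monomials}
\kappa^h\,x_b^\alpha\,x_e^\beta\prod_{b<i<e}x_i^{j_i},\qquad0\le h,\alpha,\beta<q,\quad0\le j<K_e.
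\end{equation}
On $\kappa=0$ we have $x_i=\psi(p_i)+\psi(p_i)^{-1}$, a Laurent polynomial in $\psi(p_b)$ and $\psi(p_{b+1})$. There $x_e^\beta\prod x_i^{j_i}$ has degree $\beta K_e+j$ in $\psi(p_{b+1})$. So the functions \eqref{eq:monomials} with $h=0$ are linearly independent on $\kappa=0$, and $\dim\mathcal F=q^3K_e$. Every element of $\mathcal F$ has order at least $-H$ at every ideal point.

Let $D=u\,d/du=-2\kappa\,d/d\kappa$, and consider the rational function $\xi=Dx_o$ on $\Xf$. It has at most simple poles at ideal points, and its other poles are bounded by the ramification divisor. If $Q\in\mathcal F[\Xi]$ has degree at most $s$, then $Q(\xi)$ has at most $sR$ finite poles. On each component where $Q(\xi)$ is not identically zero, its divisor has degree zero. Hence
\begin{equation}\label{eq:liouville}
\sum_{\sigma\in\Omega,\ Q(\xi)\ne0}\big(\ord_\sigma Q(\xi)+H+s\big)\le sR+(24q+s)|\Omega|,
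\end{equation}
and all terms on the left are non-negative. Here and below, vanishing at $\sigma$ means that the whole Laurent series is zero.

\begin{lemma}\label{lem:aux}
There is a non-zero $P\in\mathcal F[\Xi]$ of degree at most $s$ such that $\ord P(\xi)\ge1024q-H$ at every good point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, at most $K_e$ labelled segments from $p_b$ to $p_e$ occur at good points. Fix one. The vertex $p_o$ is at least $q$ edges from both ends. By Lemma~\ref{lem:segment} there is $\xi_0\in\C[u]$, depending only on the segment, with $\xi\equiv\xi_0$ modulo $u^q$. Also, every element of $\mathcal F$ is given by a series in $u^{-400q}\mathcal R$. We require that
\[
P^{(l)}(\xi_0)\equiv0\pmod{u^{1024q}}\qquad\text{for }0\le l<1024,
\]
identically in $X$ and $Y$. These are at most $1024(1424q)^3=sq^3$ linear conditions per segment. There are $(s+1)q^3K_e$ unknowns, so a non-zero solution exists. Taylor expansion about $\xi_0$ gives the estimate.
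\end{proof}

\subsection{Zero estimates}

We must show that $P(\xi)$ is non-zero at many good points. The first lemma deals with its leading coefficient.

\begin{lemma}\label{lem:zero}
The proportion of ideal points at which a non-zero $f\in\mathcal F$ vanishes tends to $0$ as $n\to\infty$, uniformly in $f$ and $a$.
\end{lemma}

\begin{proof}
After division by a power of $\kappa$, the restriction of $f$ to $\kappa=0$ is a non-zero Laurent polynomial $\bar f\in\C[\Z^2]$. A component with $l$ ideal points meets $\kappa=0$ in $2l$ points, counted with multiplicity. By Section~\ref{sec:red}, it suffices to show that $\bar f$ vanishes on a proportion $o(1)$ of each group $G_\pm$.

The group $G_\pm$ is dual to $\Z^2/\Lambda$, where $\Lambda=(\Psi\mp1)\Z^2$. Use coordinates with respect to the basis $p_{j+n}\mp p_j$ of $\Lambda$, where $j=-n/2$ and $j=1-n/2$. For $b\le i\le e$, Cramer's rule bounds the coordinates of $a_ip_i$ by $2K/(\tau-2)$, where $K$ is the largest continuant of at most $3n/4$ consecutive entries of $a$. By \eqref{eq:cont} this is $O(2^{-n/8})$.

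The exponents of $\bar f$ have the form $\sum_{b\le i\le e}s_ip_i$ with $|s_i|\le qa_i$. So these exponents, and the basis $p_0,p_1$ of $\Z^2$, have coordinates of size at most $\eta=O(q^22^{-n/8})$. Consider the span of the monomials with exponent in $(\eta,1-\eta)^2$. Multiplication by $\bar f$ maps it injectively into the span of those with exponent in $(0,1)^2$, and the latter embeds in $\C[\Z^2/\Lambda]$. So multiplication by $\bar f$ on $\C[\Z^2/\Lambda]$ has rank at least $(1-O(\eta))|G_\pm|$. This rank is the number of points of $G_\pm$ where $\bar f\ne0$.
\end{proof}

The second lemma rests on the fact that a solution of a first order differential equation has at most one large order of contact with other solutions.

\begin{lemma}\label{lem:ode}
The following holds if $C_0$, and then $n$, are large enough. Suppose $R\le q|\Omega|$, and let $Q\in\mathcal F[\Xi]$ have degree at most $s$. Then the good points with $Q(\xi)=0$ and $Q'(\xi)\ne0$ have proportion at most $\varepsilon=1/(64s)$.
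\end{lemma}

\begin{proof}
Apply \eqref{eq:liouville} to $Q'$. After discarding a proportion $\varepsilon/4$, we may assume that $\ord Q'(\xi)\le E$, where $E=C_1q$ for an integer constant $C_1\ge400$. Define two blocks of indices,
\[
B_1=[e+10E,\ e+10E+q),\qquad B_2=[e+10E+q,\ e+10E+2q).
\]
By \eqref{eq:mean}, after discarding a further proportion $\varepsilon/4$, every unskipped pivot in these blocks is at most $C_2q$ edges from $p_e$. The constants $C_1,C_2$ do not depend on $C_0$. Choose $C_0$ so that the blocks lie below $n/2$, that $C_2q+3E<n/5$, and that $(b+n/2-1)/2\ge n/5$.

Let $\sigma,\sigma'$ be remaining points whose symbols agree on $[-n/2,i)$ and differ at $i\in B_1\cup B_2$. We claim that $i$ is determined by $\sigma$.

Neither point skips $p_i$. Otherwise exactly one does, and their common symbol at $i-1$ is a root of both $U_m$ and $U_{m+1}$ for some $m$, which is impossible. So both points contain the same labelled segment from some $p_{i_0}$ to $p_i$, where $i_0\in\{-n/2,1-n/2\}$. It has at least $n/5$ edges before $p_b$. Let $j$ be the number of edges from $p_e$ to $p_i$, so that $5E\le j\le C_2q$. The values of $x_i$ at the two points differ by a unit. Lemma~\ref{lem:segment} therefore shows that
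\[
\Delta=x_e(\sigma')-x_e(\sigma)
\]
has order exactly $j$.

Now apply Lemma~\ref{lem:segment} to the segment from $p_{i_0}$ to $p_e$, and set $X=0$. Let $g(u,Y)$ be the resulting series for $x_o$. Substitute these series into the coefficients of $Q$, and substitute $u\partial_ug+Y'\partial_Yg$ for $\Xi$. This gives $\Theta\in u^{-E}\C[Y,Y'][[u]]$, depending only on $\sigma$, such that at both points
\[
\Theta(x_e,Dx_e)=O(u^{n/5-E}),\qquad\Theta_{Y'}(x_e,Dx_e)=Q'(\xi)\,\partial_Yg+O(u^{n/5-E}).
\]
The order of $\partial_Yg$ is the number of edges from $p_o$ to $p_e$, which is at most $H\le E$. So $\Theta_{Y'}$ has order at most $2E$ at $\sigma$. By Taylor's formula, with derivatives evaluated at $\sigma$,
\[
\ord\big(\Theta_Y\Delta+\Theta_{Y'}D\Delta\big)\ge\min(2j,n/5)-E>j+2E.
\]
Dividing by $\Theta_{Y'}\Delta$ gives $\Theta_Y/\Theta_{Y'}=-j+O(u)$. Thus $\sigma$ determines $j$, and hence $i$. This proves the claim.

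Assign to each remaining point a block that contains no such index $i$. Two points assigned to the same block $B$ are equal if their symbols agree outside $B$ modulo $n$, since otherwise their first difference lies in $B$. The symbols outside $B$ are determined by a labelled segment that starts at one of the last two indices of $B$ and ends at one of the first two indices of $B+n$. By Lemma~\ref{lem:count} and \eqref{eq:cont}, there are $O(2^{-q/2}\tau)$ such segments. So the remaining points have proportion at most $\varepsilon/2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We first show that $R\ge q|\Omega|/s$ for large $n$. We may assume $R\le q|\Omega|$. Take $P$ from Lemma~\ref{lem:aux}. If $P(\xi)$ vanishes at an ideal point, then either the leading coefficient of $P$ vanishes there, or $Q(\xi)=0\ne Q'(\xi)$ for some $Q=P^{(l)}$ with $l<s$. By Lemmas~\ref{lem:zero} and~\ref{lem:ode}, the good points where this happens have proportion at most $\frac1{32}$. So at least $|\Omega|/32$ good points have $P(\xi)\ne0$, and \eqref{eq:liouville} gives
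\[
32q|\Omega|\le sR+(24q+s)|\Omega|.
\]
Since $q\ge s$, the claim follows.

The function $\kappa$ has $|\Omega|$ double poles, so the Riemann--Hurwitz formula gives $2g\ge R-3|\Omega|$. Hence $g\ge cn\tau$ for all $n\ge n_0$ and a constant $c>0$. Taking $c\le1/n_0$, we have $g\ge(cn-1)\tau$ for all $n$. As $\Xf$ is a connected affine curve, $\chi(\Xf)\le1-2g$. Then \eqref{eq:TY} gives
\[
5-\chi(\Xirr)\ge4g+\tau/2\ge cn\tau/2.
\]
Halving $c$ proves both lower bounds.

The constant term of $\tau$ is $2$, and its quadratic part is $(a_1+a_3+\cdots)(a_2+a_4+\cdots)$. So $\sum a_i\le\tau-1$, and \eqref{eq:cont} gives $L\le n\tau+\sum a_i\le n\tau+\tau-1$. Theorem~\ref{thm:formula} now gives the upper bound for $5-\chi(\Xirr)$.

Let $\Xf$ have $l$ components, and $b_p$ branches at $p$. Connectedness gives $\mu\ge\sum(b_p-1)\ge l-1$. Since $\chi(\Xf)+|\Omega|=2l-2g-\sum(b_p-1)$, we obtain
\begin{equation}\label{eq:upper}
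g\le\tfrac12(L+3-\tau-|\Omega|)\le\tfrac12n\tau.\qedhere
\end{equation}
\end{proof}

\section{Singular points}\label{sec:singular}

In this section we use the path $\gamma_\emptyset$, so $m_i=(-1)^{i+1}a_i$. Constants may depend on $n$.

\subsection{Straight lines}\label{sec:lines}

The coordinate axes correspond to the non-zero classes $\omega\in H_1(S;\Z_2)$. On the axis of $\omega$, with parameter $z$, a primitive vector has trace $\pm z$ if it is congruent to $\omega$, and trace $0$ otherwise. The curve $\Xf$ contains none, one or all three of the axes. The last case occurs exactly when $d\ph=1$ at the origin. By \eqref{eq:F}, this derivative depends only on $a$ modulo $4$. An axis in $\Xf$ has an ideal point of type $I_\omega$, so $T$ restricts to a polynomial of degree $k(I_\omega)$ on it.

Next suppose that $U_{m_i}(x_i)=0$ for all $i$ at some point. Put $\eta_0=\eta_1=1$ and $\eta_{i+1}=C_{m_i}(x_i)\eta_{i-1}=\pm1$. By \eqref{eq:F}, $\ph$ maps $(x_0,x_1,w)$ to $(\eta_nx_0,\eta_{n+1}x_1,\eta_n\eta_{n+1}w)$ for every $w$. If $\eta_n=\eta_{n+1}=1$ and $(x_0,x_1)\ne(0,0)$, we call this line in $\Xf$ a \textbf{vertical line}. A fixed point off the axes with all $U_{m_i}(x_i)=0$ lies on a vertical line.

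Vertical lines are pairwise disjoint. The candidates are the $(d_1-1)(d_2-1)$ lines with $U_{d_1}(x_1)=U_{d_2}(x_0)=0$. If $\tau$ is odd, then $d_1,d_2$ are odd, and the candidates form free orbits under the sign changes by $H^1(S;\Z_2)$. On each orbit $\ph$ acts affinely with linear part of order three, so it preserves exactly one line. Hence for odd $\tau$ there are $(d_1-1)(d_2-1)/4$ vertical lines, all with $x_0x_1\ne0$, and no axes.

Let $\ell$ be the number of vertical lines, and $\ell_0$ the number with $x_0x_1=0$. Put $\theta=1$ if $\Xf$ contains all three axes, and $\theta=0$ otherwise. The formula in Theorem~\ref{thm:generic} is
\begin{equation}\label{eq:mu}
\mu=(n-1)\ell-\ell_0-4\theta+\sum_{\text{axes in }\Xf}k(I_\omega).
\end{equation}

\begin{lemma}\label{lem:node}
Let $p$ lie on a line $\Lambda\subset\Xf$ and not be a critical point of $\kappa$ on $\C^3$. Then $\ord_p(T|_\Lambda)-\ord_p(d\kappa|_\Lambda)$ is $0$ if and only if $p$ is smooth, and $1$ if and only if $p$ is a node. For almost all $a$, each vertical line contains exactly $n-1$ singular points, all of them nodes.
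\end{lemma}

\begin{proof}
Write $\Lambda=\{y_1=y_2=0\}$, and write the two local equations of $Z$ as $J\,(y_1,y_2)^t=0$. On $\Lambda$, the function $T$ is a unit times $\det J$ times the derivative of $\kappa$. So the difference of orders is $\ord_p(\det J|_\Lambda)$. The point is smooth exactly when $J(p)$ is invertible. If $J(p)=0$, the order is at least two and $p$ is not a node. If $J(p)$ has rank one, eliminating a variable leaves a plane curve $yh=0$, where $h|_\Lambda$ is a unit times $\det J$. This proves the first statement.

On a vertical line, $w_i=(-1)^i\eta_i\eta_{i+1}w_0$. At a root of $U_m$ we have $C_m'=0$ and $U_m'=mC_m/(x^2-4)$. So at constant $\kappa$ the forms $\alpha_i=\eta_i\,dx_i$ satisfy $\alpha_{i+1}=\alpha_{i-1}-a_iw_0\delta_i^{-2}\alpha_i$. Every monomial of $\tau$ has equally many even and odd indices, and hence
\[
T=2-\tau(ta_1,\dots,ta_n),\qquad t=w_0/(\delta_0\delta_1).
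\]
This has a double zero at $w_0=0$, where $d\kappa|_\Lambda$ has a simple zero. The polynomial $\tau-2$ is affine in each variable, hence squarefree. So a general line through the origin meets its zero set transversely away from the origin. Thus the other $n-2$ zeros are simple for almost all $a$.
\end{proof}

\subsection{Singular points off the lines}

From now on $n\ge4$. We treat $m_i$ and $\lambda_i^{m_i}$ as independent variables. Take $\lambda_i,\nu_i,m_i\in\C^*$ and $w_i\in\C$ for $i\in\Z/n$, with $\nu_i=\pm1$ whenever $\lambda_i=\pm1$. Define holomorphic germs $C_i,U_i$ at $x_i=\lambda_i+\lambda_i^{-1}$ by
\[
C_i\pm(\lambda-\lambda^{-1})U_i=\big(\nu_i(\lambda/\lambda_i)^{m_i}\big)^{\pm1}.
\]
Used in \eqref{eq:F}, they define germs $F_i$ that preserve $\kappa$ and volume. We call the data a \textbf{configuration} if $F_i(P_{i-1})=P_i$ for all $i$. We define $T$ as before from $F_n\circ\dots\circ F_1$. The configuration is \textbf{singular} if the derivative of this composition fixes a subspace of dimension at least two, and this implies $T=0$.

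A point of $\Xf$ gives a configuration with $\nu_i=\lambda_i^{m_i}$, which is singular if the point is. If $\lambda_i\ne\pm1$, then $m_i$ can be changed freely while the other data are kept.

\begin{lemma}\label{lem:shear}
Suppose $j\in\{i+1,i+2\}$, that $\lambda_i,\lambda_j\ne\pm1$, and that $x_i,x_j,\kappa$ are local coordinates at $P_i$. Then $T$ is a non-constant polynomial in $m_i,m_j$. For $j=i+1$, the condition on coordinates is $w_i\ne0$.
\end{lemma}

\begin{proof}
Adding $t$ to $m_i$ composes $F_i$ with the map that multiplies $w_i\pm\delta_ix_{i+1}$ by $(\lambda/\lambda_i)^{\pm t}$. Along the level surface of $\kappa$, this map has derivative $1+tE$, where $E\ne0$ is nilpotent with kernel $\ker dx_i$. Similarly $m_j$ gives a nilpotent $E'$ with kernel $\ker dx_j$. So $2-T=\tr\big(\Pi(1+t'E')(1+tE)\big)$. In a suitable basis, $E$ and $E'$ are multiples of the two off-diagonal matrix units. If $T$ were constant, three entries of the invertible matrix $\Pi$ would vanish.
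\end{proof}

Let $\Sigma$ be the set of singular configurations with $\kappa\ne0$, with $(x_{i+1},w_i)\ne(0,0)$ for all $i$, and with some $U_i(x_i)\ne0$. It is constructible over $\Q$. Every singular point of $\Xf$ off the axes and the vertical lines gives an element of $\Sigma$.

\begin{lemma}\label{lem:sard}
Fix $\lambda=(\lambda_1,\dots,\lambda_n)$. The vectors $m$ that occur with $\lambda$ in $\Sigma$ are not Zariski dense in $\C^n$. For each $m$, only finitely many values of $\kappa$ occur.
\end{lemma}

\begin{proof}
The equations \eqref{eq:w} define a curve $\Gamma$ in the variables $(w,\kappa)$, finite over the $\kappa$--line. If $\lambda_i\ne\pm1$, then \eqref{eq:twist} determines $\nu_i$ from $w$.

Suppose first that some $\lambda_i=\pm1$. Then $U_i(x_i)=\pm m_i/2$ and $w_{i-1}^2=4\kappa$, so
\[
m_i^2\kappa=(x_{i+1}\pm x_{i-1})^2\ne0.
\]
This proves the second claim. If there are two such indices $i,j$, then $m_i/m_j$ takes finitely many values. If there is only one, each $m_i$ allows finitely many $(w,\nu)$, and $w_{i+1}\ne0$ for all but finitely many $m_i$. By Lemma~\ref{lem:shear}, $T=0$ is then a non-trivial condition on $m_{i+1},m_{i+2}$. The first claim follows.

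Now suppose that all $\lambda_i\ne\pm1$. If all $w_i$ vanish, then \eqref{eq:twist} gives $\nu_i^2=1$ for all $i$, which is excluded. So by Lemma~\ref{lem:shear}, each point of $\Gamma$ contributes a set of $m$ of dimension at most $n-1$. It remains to improve this to $n-2$ outside a finite subset of $\Gamma$.

Away from finitely many points, all $w_i\ne0$ and
\[
\nu_i=\frac{w_i+\delta_ix_{i+1}}{-w_{i-1}+\delta_ix_{i-1}}
\]
is locally a holomorphic unit in $(x_1,\dots,x_n,\kappa)$. The fixed point scheme is a level set of the functions $\log\nu_i-m_i\log\lambda_i$. Their Jacobian matrix is $\big(J-\operatorname{diag}(m_i/\delta_i)\mid\beta\big)$, where $J_{ij}=\partial\log\nu_i/\partial x_j$ and $\beta_i=\partial\log\nu_i/\partial\kappa$. The matrix $J$ is cyclic tridiagonal, with non-zero entries $J_{i,i+1}=\delta_i/w_i$ and $J_{i,i-1}=\delta_i/w_{i-1}$.

As $\kappa\to\infty$ we have $\nu_i\to\pm1$ and $J\to0$. So for fixed $m$, the determinant of the square block is not identically zero on any component of $\Gamma$. This proves the second claim. If $\beta$ vanishes on a component, then all $\nu_i=\pm1$ there, which is excluded. We may therefore assume $\beta\ne0$.

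For a singular configuration there is a row vector $v\ne0$ with $(vJ)_i=v_im_i/\delta_i$ for all $i$ and $v\beta=0$. Fix its support, of size $l$. Then $[v]\in\mathbb P^{l-1}$ satisfies a non-trivial linear equation. This is $v\beta=0$ if $l=n$. Otherwise it is $(vJ)_i=0$ for an index $i$ outside the support and adjacent to it. The $m_i$ on the support are determined by $[v]$. So $m$ lies in a set of dimension at most $(l-2)+(n-l)=n-2$.
\end{proof}

\begin{proposition}\label{pro:height}
There is a non-zero polynomial $\Delta_n$ with the following property. If $\Delta_n(a)\ne0$ and $\max a_i\le2^{\min a_i}$, then every singular point of $\Xf$ lies on a vertical line or on an axis contained in $\Xf$.
\end{proposition}

\begin{proof}
We use the following fact, which follows by Noetherian induction on the base. Let a set of pairs $(y,z)$ be constructible over $\Q$, and suppose that no fibre over a point $y$ is Zariski dense. Then there are finitely many $G\in\Q[y,z]$ such that each pair satisfies $G(y,z)=0$ and $G(y,\cdot)\ne0$ for one of them.

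A singular point on a coordinate axis lies on an axis contained in $\Xf$. Take a singular point off the axes and vertical lines. It is algebraic and gives an element of $\Sigma$. Let $h$ be the logarithmic Weil height. The second claim of Lemma~\ref{lem:sard} and the fact above give
\[
h(\kappa)\le C(1+h(\lambda)+\log\max a_i).
\]
By \eqref{eq:w} and \eqref{eq:twist}, a bound of the same form holds for $h(\nu_i)=a_ih(\lambda_i)$. We may assume that $\min a_i$ is large, by including linear factors in $\Delta_n$. Since $\log\max a_i\le\min a_i$, it follows that $h(\lambda)$ is bounded in terms of $n$.

By the first claim of Lemma~\ref{lem:sard}, the integer vector $m$ is then a zero of a non-zero polynomial $G(\lambda,\cdot)$ of bounded degree and height. It is also a zero of all Galois conjugates of this polynomial. Their span is a non-zero subspace, defined over $\Q$ and of bounded height, in a fixed finite-dimensional space. By Northcott's theorem there are finitely many such subspaces. Choose a non-zero polynomial in each and include it as a factor of $\Delta_n$.
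\end{proof}

\subsection{The origin and the coordinate axes}

\begin{lemma}\label{lem:axes}
For almost all $a$, the non-zero roots of $T$ on each axis in $\Xf$ are simple. Moreover, for almost all $a$ with $\theta=1$, the curve coincides with the three axes near the origin, and $T$ has a double zero there on each axis.
\end{lemma}

\begin{proof}
Fix $a$ modulo $4$, an axis $\omega$ in $\Xf$, and the entries $a_i\le N$ with $i\in I_\omega$. Denote the other entries by $t_1,\dots,t_l$. The corresponding pivots have trace $0$, so $T(z)$ is affine in each $t_j$. Call $z_0\ne0$ persistent if it is a root for all values of the $t_j$.

We first show that a persistent root is simple. If two consecutive indices $i,i+1$ lie outside $I_\omega$, then $w_i=\pm2z_0\ne0$, and Lemma~\ref{lem:shear} excludes persistent roots. Otherwise $I_\omega$ consists of every second index. For $i\in I_\omega$ we have
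\[
dx_{i+1}=C_{m_i}(x_i)\,dx_{i-1}-U_{m_i}(x_i)\,dw_{i-1},
\]
so Lemma~\ref{lem:shear} forces $U_{m_i}(x_i)=0$. This also holds for $i\notin I_\omega$, where $x_i=0$ and $a_i$ is even by Lemma~\ref{lem:count}(3). The line through our point on which $x_0,x_1$ are constant is then invariant, and is tangent to the level surface. So $\eta_n\eta_{n+1}$ is an eigenvalue of $\Pi$, and $T=0$ forces it to be $1$. Since one of $x_0,x_1$ is non-zero, this is a vertical line. By Lemma~\ref{lem:node}, for almost all $a$ the point is a node and the root is simple.

Now let $z_0\ne0$ be a multiple root that is not persistent. Take the least $j$ such that $z_0$ does not remain a multiple root for all values of $t_1,\dots,t_j$. Then $t_j$ is the only value for which $z_0$ is a multiple root for all $t_1,\dots,t_{j-1}$. So, once $j$ and $t_{j+1},\dots,t_l$ are given, $t_j$ is determined by the minimal polynomial of $z_0$.

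Give $t_1,\dots,t_{j-1}$ their least values and write $T=T_0+t_jT_1$. Then $z_0$ is a root of $T_0'T_1-T_0T_1'$. If this vanishes identically, the non-zero polynomials $T_0+t_jT_1$ all have the same roots, and we use one of them instead. Substitute $z=\lambda+\lambda^{-1}$ and clear denominators. By \eqref{eq:F}, we obtain a non-zero integer polynomial, independent of $t_j$, with degree $O(N)$ and Mahler measure $N^{O(1)}$.

This polynomial has $O(N/d)$ irreducible factors of degree greater than $d$. By the theorems of Northcott and Kronecker, it has $O_d(\log N)$ distinct irreducible factors of degree at most $d$. Since $d$ is arbitrary, only $o(N)$ values of $t_j$ occur. This proves the first statement.

If $\theta=1$, then $\ph$ commutes with the sign changes, so its quadratic part at the origin is $(q_1yz,\,q_2xz,\,q_3xy)$. Adding $4$ to $a_i$ composes $\ph$ with the fourth power of a twist about $p_i$. For the twist $(x,y,z)\mapsto(x,z,xz-y)$, this power has coefficients $(0,-2,2)$. So the two coefficients not belonging to the axis of $p_i$ change by $\pm2$, with signs depending only on $a$ modulo $4$.

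As $p_0\not\equiv p_1$ modulo $2$, each $q_j$ is a non-constant affine function of $a$. So $q_1q_2q_3\ne0$ for almost all $a$. The local ideal of $Z$ is contained in $(yz,xz,xy)$, and equals it by Nakayama's lemma. On the $x$--axis $T=-q_2q_3x^2+O(x^3)$, and similarly on the other axes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Almost all $a$ satisfy the hypotheses of Proposition~\ref{pro:height}, so it suffices to count singular points on the lines. By Lemmas~\ref{lem:node} and~\ref{lem:axes}, each vertical line carries $n-1$ nodes and each axis carries $k(I_\omega)-2\theta$ nodes. The origin contributes $2\theta$ to $\mu$. A vertical line meets an axis exactly when $x_0x_1=0$, and that axis then lies in $\Xf$. So $\ell_0$ nodes have been counted twice. This gives \eqref{eq:mu}.
\end{proof}

\section{Examples}\label{sec:examples}

\textbf{Tunnel number one.} Let $a=(1,q-2)$ with $q\ge3$ odd, and take the negative sign in $\varphi_*$. Then $\tau=q$. There are $(q-1)/2$ ideal points of length $1$ and one of length $q-2$. By \eqref{eq:upper} we have $g=0$, and by Theorem~\ref{thm:formula} every ideal point is a branch point of $r$. In \cite[\S5.3]{TY} the latter was inferred from the genus computed in \cite{BP}.

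\textbf{Many singular points.} Let $a=(q,q)$ with $q$ odd. There are $(q-1)^2/4$ disjoint vertical lines, and each meets another component by connectedness. So $\mu\ge(q-1)^2/4$, while $L=2q^2-q+1$. Hence the term $\mu$ in Theorem~\ref{thm:formula} cannot be omitted, even asymptotically as $\tau\to\infty$.

\textbf{Short words.} The table compares the bound $\frac12(L+3-\tau-|\Omega|)$ from \eqref{eq:upper} with the genera computed by machine in \cite[Table 2]{TY}.

\begin{center}
\begin{tabular}{|l|r|r|r|c|l|}
\hline
$\varphi_*$&$\tau$&$|\Omega|$&$L$&bound&genera\\
\hline
$AB^{-1}$&3&2&2&0&0\\
$A^2B^{-3}$&8&5&12&1&1\\
$A^2B^{-4}$&10&7&18&2&1, 0\\
$A^3B^{-3}$&11&6&16&1&1, 0\\
$AB^{-1}AB^{-3}$&13&7&19&1&1, 0, 0\\
$AB^{-1}A^2B^{-2}$&15&8&24&2&2\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{BP} K. L. Baker and K. L. Petersen, \emph{Character varieties of once-punctured torus bundles with tunnel number one}, arXiv:1211.4479.
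\bibitem{BLZ} S. Boyer, E. Luft and X. Zhang, \emph{On the algebraic components of the $\SL(2,\C)$ character varieties of knot exteriors}, Topology 41 (2002).
\bibitem{BG} R.-O. Buchweitz and G.-M. Greuel, \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. 58 (1980).
\bibitem{FH} W. Floyd and A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. 13 (1982).
\bibitem{GKY} D. Gang, S. Kim and S. Yoon, \emph{Adjoint Reidemeister torsions from wrapped M5-branes}, Adv. Theor. Math. Phys. 25 (2021).
\bibitem{Gr} G.-M. Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975).
\bibitem{GF} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. 10 (2006).
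\bibitem{IU} K. Iwasaki and T. Uehara, \emph{An ergodic study of Painlev\'e VI}, arXiv:math/0604582.
\bibitem{JX} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.
\bibitem{Ko} E. R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. 10 (1959).
\bibitem{MPL} M. L. Macasieb, K. L. Petersen and R. M. van Luijk, \emph{On character varieties of two-bridge knot groups}, arXiv:0902.2195.
\bibitem{MM} J. March\'e and G. Maurin, \emph{Singular intersections of subgroups and character varieties}, arXiv:1406.2862.
\bibitem{Oh} T. Ohtsuki, \emph{Ideal points and incompressible surfaces in two-bridge knot complements}, J. Math. Soc. Japan 46 (1994).
\bibitem{PR} K. L. Petersen and A. W. Reid, \emph{Gonality and genus of canonical components of character varieties}, arXiv:1408.3665.
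\bibitem{Po} J. Porti, \emph{Reidemeister torsion, hyperbolic three-manifolds, and character varieties}, arXiv:1511.00400.
\bibitem{Se} H. Segerman, \emph{Detection of incompressible surfaces in hyperbolic punctured torus bundles}, arXiv:math/0610302.
\bibitem{TY} S. Tillmann and Y. Yao, \emph{On the topology of character varieties of once-punctured torus bundles}, arXiv:2206.14954.
\bibitem{Vo} P. Vojta, \emph{On algebraic points on curves}, Compositio Math. 78 (1991).
\end{thebibliography}

\end{document}
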